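\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Example}{Example}[section]
\newcommand{\esssup}{\mathop{\rm ess\,sup}}
\newcommand{\mes}{\mathop{\rm mes}\nolimits}
\newcommand{\diver}{\mathop{\rm div}\nolimits}
\newcommand{\capa}{\mathop{\rm cap}\nolimits}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Wo}{\mathring W_p^1(\Omega)}
\newcommand{\br}[1]{\langle #1\rangle}
\title[]{Comparison theorems and a Keller--Osserman criterion for elliptic inequalities with non-radial absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}

Let $\Omega$ be an arbitrary unbounded open set in $\R^n$, and let $1<p<n$. The open ball with center $x$ and radius $r$ is denoted by $B_r^x$. We put $B_r=B_r^0$ and $\br x=1+|x|$. Functions given on $\Omega$ are extended by zero.

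We study the problem
\begin{equation}
\diver A(x,Du)\ge V(x,u)u^{p-1}\quad\mbox{in }\Omega,\qquad u\ge0,\qquad u|_{\partial\Omega}=0.
\label{1.1}
\end{equation}
Here $A:\Omega\times\R^n\to\R^n$ and $V:\Omega\times[0,\infty)\to[0,\infty)$ are Borel functions, $V(x,t)$ is non-decreasing in $t$, and
$$
C_1|\xi|^p\le\xi A(x,\xi),\qquad |A(x,\xi)|\le C_2|\xi|^{p-1},\qquad V(x,t)\le C_0(\br x+t)^N
$$
with positive constants $C_0$, $C_1$, $C_2$ and with $N\ge p$. A solution of \eqref{1.1} is a function $u\ge0$ such that $\chi u\in\Wo\cap L_\infty(\Omega)$ for all $\chi\in C_0^\infty(\R^n)$ and
$$
\int\bigl(A(x,Du)D\varphi+V(x,u)u^{p-1}\varphi\bigr)\,dx\le0
$$
for all non-negative $\varphi\in C_0^\infty(\Omega)$. We put $M(r;u)=\esssup_{B_r}u$. We call $A$ \emph{monotone} if it is continuous in $\xi$ and $(A(x,\xi)-A(x,\zeta))(\xi-\zeta)>0$ for $\xi\ne\zeta$. This property is needed only in existence statements.

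The principal case of \eqref{1.1} is
\begin{equation}
\diver A(x,Du)\ge K(x)u^q\quad\mbox{in }\Omega,\qquad u\ge0,\qquad u|_{\partial\Omega}=0,
\label{1.2}
\end{equation}
where $q>p-1$ and $K\ge0$ is a Borel function of at most polynomial growth. Keller \cite{Keller} and Osserman \cite{Osserman} showed that for the Laplacian and $K=1$ only the trivial solution exists, whatever $q$ is. Our question is which weights $K$ and which sets $\Omega$ have this property.

For operators with measurable coefficients, questions of this kind were treated by Kondrat'ev and Landis \cite{KL}. Kon'kov's comparison theorem \cite{K1} estimates $M(r;u)$ from below by a solution of an ordinary differential equation. It implies that the solutions of \eqref{1.2} are trivial if $\int^\infty(rK_*(r))^{1/(p-1)}dr=\infty$, where $K_*(r)$ is the infimum of $K$ over a spherical layer $r/2<|x|<2r$, see \cite{K2}. This is sharp for regular radial weights, but says nothing if $K$ is very small somewhere in each layer. In connection with conformal metrics of prescribed scalar curvature, Ni \cite{Ni}, F.-H.~Lin \cite{Lin}, and Cheng and J.-T.~Lin \cite{CL} obtained non-existence conditions in terms of spherical means of negative powers of $K$. Similar integrals arise in the method of Mitidieri and Pohozaev \cite{MP}. Marcus and Shishkov \cite{MS} and Shishkov and V\'eron \cite{SV} showed that singularities can propagate along a prescribed set on which the absorption degenerates exponentially. We know of no necessary and sufficient condition for general weights, even for the Laplacian in $\R^n$.

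In this paper the radial equation is replaced by a chain of balls going to infinity. The resulting comparison theorem applies to all $V$ and $\Omega$ and has a converse. From these two theorems we obtain a formula for the critical rate of decay of the absorption, valid for every $K$ and $\Omega$. Under a thickness condition at infinity, we obtain a necessary and sufficient condition for the Keller--Osserman theorem to hold for all $q>p-1$. Both answers are independent of the operator. Examples show that the hypotheses of the criterion cannot be dropped, and that for a single value of $q$ the answer does depend on the operator. Gradient terms, which are allowed in \cite{K1}, are not considered here.

The proofs use several known ideas. Negligible balls go back to Molchanov, see \cite{MaSh}. Exponential weights are due to Agmon \cite{Agmon}. For linear equations with reverse H\"older potentials they lead to the two-sided estimates of Shen \cite{Shen} and of Mayboroda and Poggi \cite{MaPo}. Harnack chains with exceptional sets of small capacity appear in Aikawa \cite{Aikawa}. In our problem the Agmon metric depends on the unknown size of the solution, so that the distance has to be defined by a nonlinear differential inequality along curves.

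\section{Main results}

For a compact set $E$, let $\capa E$ be the infimum of $\int|D\chi|^p\,dx$ over all $\chi\in C_0^\infty(\R^n)$ such that $\chi\ge1$ near $E$. If $B$ is a ball of radius $r$ and $P\ge0$ is a measurable function on $\Omega$, we put
$$
\CC(B;P)=r^{p-n}\inf\Bigl\{\capa E+\int_{B\setminus E}P\,dx\Bigr\},
$$
the infimum being taken over the compact sets $E$ with $\overline B\setminus\Omega\subset E\subset\overline B$. Clearly, $\CC(B;P)\le\capa\overline B_1$, and $r^{n-p}\CC(B;P)$ is non-decreasing in $B$ and $P$.

We fix a sufficiently small number $\eta_0>0$, depending only on $n$ and $p$. Since $\mes E\le C(\capa E)^{n/(n-p)}$, we may assume that
\begin{equation}
\CC(B;P)\le\eta_0\quad\Longrightarrow\quad\mes\{x\in B\cap\Omega:P(x)<r^{-p}\}\ge\tfrac12\mes B.
\label{2.1}
\end{equation}
A \emph{chain} is a sequence of balls $Q_j=B_{r_j}^{x_j}$, $j=0,1,\ldots$, such that
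$$
|x_{j+1}-x_j|\le r_j/2,\qquad r_j/2\le r_{j+1}\le2r_j,\qquad r_j\le|x_j|/4,\qquad|x_j|\to\infty.
$$
The balls need not lie in $\Omega$. A function $P$ is called \emph{thick} if
$$
\liminf_{R\to\infty}\frac1{\log R}\int_1^R\CC(B_r;P)\,\frac{dr}r>0.
$$
For instance, $P$ is thick if, for some $c>0$, the points at which $x\notin\Omega$ or $P(x)\ge c|x|^{-p}$ occupy a fixed portion of every large ball $B_R$.

\begin{Theorem}\label{T2.1}
Let $u$ be a non-trivial solution of \eqref{1.1}, and let $\varepsilon>0$. There exist a number $\lambda>1$, depending only on $n$, $p$, $C_1$, $C_2$, $N$, and $\varepsilon$, a number $\beta>0$, and a chain such that the numbers $t_j=\beta\lambda^j|x_j|^{-\varepsilon}$ satisfy
\begin{equation}
\CC(Q_j;V(\cdot,t_j))\le\eta_0,\qquad j=0,1,\ldots,
\label{2.2}
\end{equation}
and $M(2|x_j|;u)\ge t_j$ for all $j$.

If $V(\cdot,t)$ is thick for every $t>0$, then the same holds with $\varepsilon=0$ and some $\lambda>1$.
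\end{Theorem}

\begin{Theorem}\label{T2.2}
Let $A$ be monotone. There is a number $\Lambda>1$, depending only on $n$, $p$, $C_1$, and $C_2$, with the following property. If a chain satisfies \eqref{2.2} with $t_j=\beta\Lambda^j$, $\beta>0$, then \eqref{1.1} has a non-trivial solution such that
$$
M(r;u)\le\max\{t_j:|x_j|\le2r\},\qquad r\ge|x_0|.
$$
\end{Theorem}

We say that a weight $K$ \emph{has a channel} if there exist a chain and a number $\lambda>1$ such that
$$
\CC(Q_j;\lambda^jK)\le\eta_0,\qquad j=0,1,\ldots.
$$
Thus, outside a set of small capacity, $Q_j$ lies in $\Omega$, and the mean of $r_j^pK$ over the remaining part of $Q_j$ is exponentially small in $j$. Neither $A$ nor $q$ enters this condition.

\begin{Theorem}\label{T2.3}
Let $K$ be thick, and let $A$ be monotone. Problem \eqref{1.2} has only the trivial solution for every $q>p-1$ if and only if $K$ has no channel. The ``if'' part does not require monotonicity.
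\end{Theorem}

No thickness is assumed in the next two theorems.

\begin{Theorem}\label{T2.4}
Let $\sigma_*\in[-\infty,\infty]$ be the infimum of the numbers $\sigma$ for which $\br x^{-\sigma}K$ has a channel. Consider \eqref{1.2} with the weight $\br x^{-\sigma}K$. If $\sigma<\sigma_*$, it has only the trivial solution, for all $A$ and all $q>p-1$. If $\sigma>\sigma_*$ and $A$ is monotone, it has a non-trivial solution for all $q>p-1$ close enough to $p-1$.
\end{Theorem}

For nonlinearities on the Keller--Osserman borderline, the critical exponent can be found for each inequality separately.

\begin{Theorem}\label{T2.5}
Let $V(x,t)=\br x^{-\sigma}K(x)\log^b(2+t)$, $b>0$. Let $\sigma_b$ be the infimum of the numbers $s$ for which there is a chain with $\CC(Q_j;j^b\br x^{-s}K)\le\eta_0$ for all $j$. If $\sigma<\sigma_b$, then \eqref{1.1} has only the trivial solution. If $\sigma>\sigma_b$ and $A$ is monotone, it has a non-trivial one.
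\end{Theorem}

If $n\ge3$ and $K$ is positive and locally H\"older continuous, Theorems \ref{T2.3} and \ref{T2.4} also describe when the equation $\Delta u=Ku^q$ has a positive entire solution. Indeed, the solutions in $B_R$ with infinite boundary values decrease as $R\to\infty$ and dominate every solution of the inequality.

The next statement replaces the negative powers of $K$ in \cite{Ni,CL,MP} by a power of the logarithm. Its proof follows Domar's argument \cite{Domar} for subharmonic functions.

\begin{Corollary}\label{C2.1}
Suppose that
\begin{equation}
\sup_{R\ge1}R^{-n}\int_{\Omega\cap B_{2R}\setminus B_R}\log_+^s\frac1{|x|^pK(x)}\,dx<\infty
\label{2.3}
\end{equation}
for some $s>n-1$. Then \eqref{1.2} has only the trivial solution, for all $A$ and all $q>p-1$.
\end{Corollary}

\begin{Example}\label{E2.1}
Let $\Omega=\R^n$, $0\le a<1$, and $b>0$. Put $K=\exp(-|x|^b)$ in the horn $\{x=(x^1,x'):x^1>1,\ |x'|<(x^1)^a\}$, and $K=1$ elsewhere. This weight is thick. Balls of radii $r_j=|x_j|^a/4$ placed on the axis at distances $r_j/2$ form a channel if $b\ge1-a$, and $\lambda$ can be arbitrary if $b>1-a$. Conversely, in any channel $r_j\le C|x_j|^a$ by \eqref{2.1}, whence $|x_j|^{1-a}\le C(j+1)$. If $b<1-a$, then \eqref{2.1} gives $r_j<\lambda^{-j/(2p)}$ for large $j$, which is incompatible with $|x_j|\to\infty$.

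Thus, for monotone $A$, non-trivial solutions exist for no $q$ if $b<1-a$, for some $q$ if $b=1-a$, and for all $q$ if $b>1-a$. The case $a=0$, $b=1$ shows that Corollary \ref{C2.1} fails for $s=n-1$.
\end{Example}

\begin{Example}\label{E2.2}
Let $p=2$ and $\Omega=\{|x'|<1\}$, and fix $q>1$. Consider $\kappa^2u_{x^1x^1}+\Delta_{x'}u\ge e^{-|x^1|}u^q$. A dilation in $x^1$ turns this into $\Delta u\ge e^{-\kappa|x^1|}u^q$. For large $\kappa$, a non-trivial solution exists by Theorem \ref{T2.2}. For small $\kappa$ there is none. Indeed, apply Theorem \ref{T2.1} with $\varepsilon=1$, noting that $\lambda$ does not depend on $\kappa$. By \eqref{2.1}, we have $r_j\le C(n)$, and then $r_j$ decays geometrically, which is impossible. So for a single $q$ the answer depends on the operator.
\end{Example}

\begin{Example}\label{E2.3}
Let $p=2$, $\Omega=\R^n$, and $K=\br x^{-2}\log^{-2}(2+|x|)$. The Newtonian potential $U$ of $K$ is bounded, and $u=c(2\sup U-U)$ satisfies $\Delta u\ge Ku^q$ for small $c>0$. Every chain has $\log|x_j|\le C(j+1)$. In a channel, \eqref{2.1} would therefore give $r_j\le\lambda^{-j/4}|x_j|$ for large $j$, and $|x_j|$ would be bounded. Hence thickness cannot be omitted in Theorem \ref{T2.3} or in the last assertion of Theorem \ref{T2.1}.
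\end{Example}

\begin{Example}\label{E2.4}
Polynomial growth of $K$ cannot be omitted either. Let $p=q=2$ and $\Omega=\R^n$. Put $m_1=1$, $s_i=e^{-im_i}$, and $m_i=2^{i+2}\sum_{l<i}m_l/s_l$ for $i\ge2$. Let $K=m_i^{-1}s_i^{-2}$ in the layer $2^i<|x|<2^i+s_i$, $i\ge1$, and $K=0$ elsewhere. Let $u$ be the radial $C^1$ function that vanishes near the origin and has $u_{rr}=m_is_i^{-2}$ in the $i$th layer and $u_{rr}=0$ elsewhere. Then $u\le m_i$ in the $i$th layer, so $\Delta u\ge Ku^2$.

By the trace inequality, a set of small capacity has small area on each sphere. It follows that $K$ is thick. It also follows that, in a channel, $\lambda^jr_j\min\{r_j,s_i\}\le Cm_is_i^2$ whenever the segment $[x_j,x_{j+1}]$ meets the $i$th layer. For large $i$ this gives $r_j\le Cm_is_i$, then $j\ge cim_i$, and finally $r_j\le\lambda^{-j/4}s_i$. The total length of these segments is $o(s_i)$, so they cannot cross the layer. Thus $K$ has no channel.
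\end{Example}

\begin{proof}[Proof of Theorems $\ref{T2.3}$--$\ref{T2.5}$]
We use Theorems \ref{T2.1} and \ref{T2.2}, which are proved in Sections \ref{S3} and \ref{S4}. If a weight has a channel, then Theorem \ref{T2.2} with $\beta=1$ gives a non-trivial solution as soon as $\Lambda^{q-p+1}\le\lambda$.

Conversely, let \eqref{1.2} with the weight $\br x^{-\sigma}K$ have a non-trivial solution. Theorem \ref{T2.1} gives a chain and a number $c>0$ such that
$$
\CC\bigl(Q_j;c\lambda^{j(q-p+1)}\br x^{-\sigma-\varepsilon(q-p+1)}K\bigr)\le\eta_0.
$$
The factor $c$ disappears if we delete the first few balls and renumber the others. Hence $\sigma_*\le\sigma+\varepsilon(q-p+1)$ for all $\varepsilon>0$. If $\sigma=0$ and $K$ is thick, then all positive multiples of $K$ are thick, and we can take $\varepsilon=0$. This proves Theorems \ref{T2.3} and \ref{T2.4}.

In Theorem \ref{T2.5}, a non-trivial solution gives a chain with $t_j=\beta\lambda^j/|x_j|$, so that $j\le C\log(2+t_j)\log|x_j|$ for large $j$. If $s>\sigma$, then $j^b\br x^{-s}K\le V(\cdot,t_j)$ on $Q_j$ for large $j$. Hence $\sigma_b\le\sigma$. If $s<\sigma$, then $V(\cdot,\Lambda^j)\le j^b\br x^{-s}K$ on $Q_j$ for large $j$, in any chain. So Theorem \ref{T2.2} applies when $\sigma>\sigma_b$.
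\end{proof}

\begin{proof}[Proof of Corollary $\ref{C2.1}$]
By Chebyshev's inequality, $K$ is thick. Suppose that it has a channel. For large $R$, the balls $Q_j$ meeting $B_{2R}\setminus B_R$ lie in $B_{4R}\setminus B_{R/2}$, and their numbers are at least $J(R)$, where $J(R)\to\infty$. The chain crosses this layer. By Vitali's lemma, there is a disjoint subfamily with $6\sum r_j\ge R$. The balls with $r_j\le\lambda^{-j/(2p)}R$ contribute $o(R)$ to the sum. On a half of each of the other balls, $|x|^pK\le4^p\lambda^{-j/2}$ by \eqref{2.1}. For these balls, \eqref{2.3} gives $\sum r_j^nj^s\le CR^n$, and by H\"older's inequality
$$
\sum r_j\le CR\Bigl(\sum_{j\ge J(R)}j^{-s/(n-1)}\Bigr)^{(n-1)/n}=o(R).
$$
This is a contradiction, and Theorem \ref{T2.3} applies.
\end{proof}

\section{Proof of Theorem \ref{T2.1}}\label{S3}

In this section $u$ is a Borel representative of a non-trivial solution of \eqref{1.1}. Unless stated otherwise, constants $C$ depend only on $n$, $p$, $C_1$, and $C_2$, while constants $C'$ may also depend on $C_0$ and $N$. If $0\le\varphi\le\psi$, $\varphi\in W_p^1(\Omega)$, and $\psi\in\Wo$, then $\varphi\in\Wo$, see \cite[Lemma 1.25]{HKM}. This justifies the test functions used below.

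Let us add $t^p$ to $V(x,t)$ at the points where $t>u(x)$. This does not change $V(x,u)$, preserves the hypotheses, and strengthens the conclusion. In view of \eqref{2.1}, we then have, for a ball $B$ of radius $r$,
\begin{equation}
\CC(B;V(\cdot,t))\le\eta_0\quad\Longrightarrow\quad r<1/t\quad\mbox{or}\quad\esssup\nolimits_Bu\ge t.
\label{3.1}
\end{equation}

A number is called dyadic if it is an integer power of $2$. Let $h(x;P,\eta)$ be the supremum of $1/r$ over all balls $B\ni x$ of dyadic radius $r$ with $\CC(B;P)>\eta$. It is zero if there are no such balls.

\begin{Lemma}\label{L3.1}
Let $\eta>0$, and let $P\ge0$ be bounded on bounded sets. If $\varphi\in\Wo$ has bounded support and $0\le\varphi\le1$, then
$$
\int_{\{\varphi=1\}}h^p(x;P,\eta)\,dx\le C(n,p,\eta)\int(|D\varphi|^p+P\varphi^p)\,dx.
$$
\end{Lemma}

For $P=0$, this is a form of the Hardy inequality with the capacitary distance, which was asked for by Maz'ya and proved in \cite{CX,CFX}; see also \cite{Hara}. We need an arbitrary potential, and we give a proof in Section \ref{S5}.

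Put
$$
h_0(x)=h(x;0,\eta_0/4),\qquad h(x,t)=\sup_{0<\tau<t}h(x;V(\cdot,\tau),\eta_0/2),
$$
and $h(x,0)=0$. The function $h(x,t)$ is lower semicontinuous and non-decreasing in $t$. Obviously,
\begin{equation}
\CC(B;P)\le\CC(B;0)+Cr^p\sup\nolimits_BP.
\label{3.2}
\end{equation}
Hence $h$ is bounded on compact subsets of $\Omega\times[0,\infty)$, and
\begin{equation}
h^p(x,t)\le h_0^p(x)+C'(\br x+t)^N.
\label{3.3}
\end{equation}
We also put $g(x)=h(x,u(x)/4)+h_0(x)+1/\br x$.

\begin{Lemma}\label{L3.2}
Let $z\ge0$ be a bounded, locally Lipschitz function on $\Omega$ that vanishes outside a ball, and let $u|Dz|\in L_p(\Omega)$. Then, for all $k\ge1$,
$$
\int\bigl(|D(u^kz)|^p+(u^kz)^pg^p\bigr)\,dx\le C\int u^{kp}|Dz|^p\,dx.
$$
The constant does not depend on $k$.
\end{Lemma}

\begin{proof}
Put $w=u^kz$. We use the test function $k^{p-1}u^{kp-p+1}z^p$. Since $kp-p+1\ge k$, we obtain
$$
\int\bigl(C_1z^p|Du^k|^p+V(x,u)w^p\bigr)\,dx\le pC_2\int u^k|Dz|\,(z|Du^k|)^{p-1}\,dx.
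$$
By Young's inequality,
\begin{equation}
\int\bigl(|Dw|^p+z^p|Du^k|^p+V(x,u)w^p\bigr)\,dx\le C\int u^{kp}|Dz|^p\,dx.
\label{3.4}
\end{equation}
Let $0\le\vartheta\le1$ be a Lipschitz function equal to $1$ on $[1,2]$ and to $0$ outside $(1/2,4)$. For dyadic $a$ and $b$, apply Lemma \ref{L3.1} to $\varphi=\vartheta(w/a)\vartheta(u/b)$ and $P=V(\cdot,b/2)$. On the set $\{a\le w<2a,\ b\le u<2b\}$ we have $\varphi=1$ and $h(x,u/4)\le h(x;P,\eta_0/2)$. Moreover, $P\le V(x,u)$ where $\varphi>0$. So the integral of $w^ph^p(x,u/4)$ over this set is at most
$$
C\int_{\{a/2<w<4a,\ b/2<u<4b\}}\bigl(|Dw|^p+w^pu^{-p}|Du|^p+V(x,u)w^p\bigr)\,dx.
$$
We sum over $a$ and $b$, and use \eqref{3.4} together with $wu^{-1}|Du|\le z|Du^k|$. The term with $h_0$ is estimated in the same way, with $\varphi=\vartheta(w/a)$ and $P=0$. The term with $1/\br x$ is estimated by the classical Hardy inequality, since $p<n$.
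\end{proof}

In particular, $ug$ belongs to $L_p$ on every ball. The next lemma is needed only for $\varepsilon=0$. It is also proved in Section \ref{S5}.

\begin{Lemma}\label{L3.3}
For all positive $\Lambda_0$ and $\eta_*$ there is a number $k_0\ge1$ with the following property. Let $z$ be locally Lipschitz in $\Omega$, $0<\inf z\le z\le1$, and $u|Dz|\in L_p(B_{4R})$. Put $v=uz$. Let $k\ge k_0$, and let $m^{kp}$, $m>0$, be the mean of $v^{kp}$ over $B_R$. If
$$
\int_{B_{3R}}(v^{kp}+R^p|Dv^k|^p)\,dx\le\Lambda_0m^{kp}R^n,\qquad
\int_{B_{3R}\cap\{v>m/2\}}|uDz|^p\,dx\le\frac{m^pR^{n-p}}k,
$$
then $\CC(B_R;V(\cdot,m/2))<\eta_*$.
\end{Lemma}

We now define the distance mentioned in the introduction. Choose $\mu>0$ and a density point $x_0\in\Omega$ of the set $\{u\ge\mu\}$. For $\varepsilon\ge0$ and $\delta,\beta_0\in(0,1]$, put
$$
\tau(x,\ell)=\beta_0e^{\delta\ell}\br x^{-\varepsilon},\qquad H(x,\ell)=h(x,\tau(x,\ell))+1/\br x.
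$$
A pair of Lipschitz functions $\gamma:[0,S]\to\Omega$ and $\ell:[0,S]\to[0,\infty)$ is called \emph{admissible} if
$$
\gamma(0)=x_0,\qquad\ell(0)=0,\qquad|\gamma'|\le1,\qquad\ell'\ge H(\gamma,\ell)\quad\mbox{almost everywhere}.
$$
Let $d(x)$ be the infimum of $\ell(S)$ over the admissible pairs with $\gamma(S)=x$, and $d(x)=\infty$ if there are none.

\begin{Lemma}\label{L3.4}
Suppose that $\varepsilon>0$, or that $\varepsilon=0$ and $V(\cdot,t)$ is thick for all $t>0$. Then $\delta$ and $\beta_0$ can be chosen so that the set $\{d<\infty\}$ is unbounded. In the first case, $\delta$ depends only on $n$, $p$, $C_1$, $C_2$, $N$, and $\varepsilon$.
\end{Lemma}

\begin{proof}
The function $H(\cdot,1)$ is bounded near $x_0$ uniformly in $\delta$ and $\beta_0$. Hence there is a bounded set $G$ of positive measure, independent of these parameters, on which $u\ge\mu$ and $d\le1$.

Let $L\ge1$ and $d_L=\min\{d,L\}$. On a closed ball contained in $\Omega$, we have $H(\cdot,L+1)\le H_*<\infty$. Let $x$ and $y$ be points of this ball with $|x-y|\le1/(4H_*)$. Then
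$$
d_L(y)-d_L(x)\le\int_{[x,y]}H(\cdot,d_L(x)+1/2)\,ds.
$$
This is trivial if $d(x)\ge L$. Otherwise it follows by extending a nearly optimal pair along the segment. Thus $d_L$ is locally Lipschitz in $\Omega$, and $d_L\ge d_L(x)-1/4$ on $[x,y]$. Consequently,
\begin{equation}
|Dd_L(x)|\le H(x,d_L(x)+1)\quad\mbox{almost everywhere in }\Omega.
\label{3.5}
\end{equation}
By \eqref{3.3}, $u|Dd_L|$ belongs to $L_p$ on every ball.

For $k\ge1$ and $0<\alpha\le1$, put
$$
\delta=\alpha/(1+N),\qquad z=e^{-\alpha d_L},\qquad v=uz,\qquad t=\tau(x,d_L+1).
$$
Where $u\ge4t$, estimate \eqref{3.5} gives $|Dd_L|\le g$. Where $u<4t$, we have
$$
v\le11\beta_0\br x^{-\varepsilon}e^{(\delta-\alpha)d_L},\qquad\br x+t\le4\br xe^{\delta d_L}.
$$
Since $\delta(kp+N)\le\alpha kp$, it follows from \eqref{3.3} and \eqref{3.5} that in both cases
$$
v^{kp}|Dd_L|^p\le Cv^{kp}g^p+C'(11\beta_0)^{kp}\br x^{N-\varepsilon kp}.
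$$
Let $0\le\chi\le1$ be a Lipschitz function with compact support in $\R^n$. Lemma \ref{L3.2}, applied to $\chi z^k$, gives
$$
\int\bigl(|D(\chi v^k)|^p+\chi^pv^{kp}g^p\bigr)dx\le C\int v^{kp}|D\chi|^pdx+C(\alpha k)^p\int\chi^pv^{kp}|Dd_L|^pdx.
$$
If $\alpha k\le\alpha_0$, where $\alpha_0\in(0,1]$ depends only on $n$, $p$, $C_1$, and $C_2$, the last two estimates imply
\begin{multline}
\int\bigl(|D(\chi v^k)|^p+\chi^pv^{kp}(\br x^{-p}+|Dd_L|^p)\bigr)\,dx\\
\le C\int v^{kp}|D\chi|^p\,dx+C'(11\beta_0)^{kp}\int\chi^p\br x^{N-\varepsilon kp}\,dx.
\label{3.6}
\end{multline}

First let $\varepsilon>0$. Take $k=1+(N+n+1)/(\varepsilon p)$ and $\alpha=\alpha_0/k$. Suppose that $\{d<\infty\}\subset B_R$, and let $\chi=1$ on $B_R$. Outside $B_R$ we have $v=ue^{-\alpha L}$. Letting $L\to\infty$ in \eqref{3.6}, we obtain
$$
(\mu/e)^{kp}\int_G\br x^{-p}\,dx\le C'(11\beta_0)^{kp}.
$$
This is false for small $\beta_0$, which proves the lemma in the first case.

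Now let $\varepsilon=0$. Call an integer $i\ge0$ absorbing if $\CC(B_{4^i};V(\cdot,\mu/6))\ge\eta_*$, and let $\nu(i)$ be the number of absorbing integers less than $i$. The quantity $\CC$ is bounded, and $\CC(B_r;P)\le4^{n-p}\CC(B_{4^i};P)$ for $4^{i-1}\le r\le4^i$. So thickness allows us to choose $\eta_*>0$ and $\theta>0$ such that $\nu(i)-\theta i\to\infty$. Let $i_0$ minimize this difference among the integers $i\ge0$ with $G\subset B_{4^i}$. Then
$$
\nu(i)-\nu(i_0)\ge\theta(i-i_0),\qquad i\ge i_0.
$$
Put $R_0=4^{i_0}$ and $\Lambda_1=4^{(N+p+n)/\theta}$. Let $I(R)$ be the mean of $v^{kp}$ over $B_R$.

We choose the parameters in the following order. First, $\Lambda_0=C\Lambda_1$ with a large constant $C$. Next, $k\ge k_0(\Lambda_0,\eta_*)$ is so large that $(\mu/e)^{kp}\mes G\ge(\mu/3)^{kp}\mes B_{R_0}$, which ensures $I(R_0)\ge(\mu/3)^{kp}$. Next, $\alpha\le\alpha_0/k$ satisfies $\alpha^p2^{kp}\Lambda_0\le1/k$. Finally, $\beta_0$ is sufficiently small. None of these numbers depends on $L$. We claim that
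\begin{equation}
I(4^i)\ge4^{-n(i-i_0)}\Lambda_1^{\nu(i)-\nu(i_0)}I(R_0),\qquad i\ge i_0.
\label{3.7}
\end{equation}
Suppose that this holds for some $i$, and put $R=4^i$ and $m^{kp}=I(R)$. Then
\begin{equation}
m^{kp}\ge(R/R_0)^{N+p}(\mu/3)^{kp}.
\label{3.8}
\end{equation}
We always have $I(4R)\ge4^{-n}I(R)$. So it remains to exclude the case in which $i$ is absorbing and $I(4R)<\Lambda_1I(R)$. In this case we use \eqref{3.6} with $\chi=1$ on $B_{3R}$, $\chi=0$ outside $B_{4R}$, and $|D\chi|\le1/R$. By \eqref{3.8}, its last term is at most $m^{kp}R^{n-p}$ if $\beta_0$ is small, independently of $i$. Hence
$$
\int_{B_{3R}}\bigl(v^{kp}+R^p|Dv^k|^p+R^pv^{kp}|Dd_L|^p\bigr)\,dx\le\Lambda_0m^{kp}R^n.
$$
On the set $\{v>m/2\}$ we have $|uDz|^p\le\alpha^p(2/m)^{kp-p}v^{kp}|Dd_L|^p$. So Lemma \ref{L3.3} applies. Since $m/2\ge\mu/6$, it shows that $i$ is not absorbing. This proves \eqref{3.7}.

Thus $I(4^i)\ge(\mu/3)^{kp}$ for all $i\ge i_0$ and all $L$. If the set $\{d<\infty\}$ were bounded, the limit of $I(R)$ as $L\to\infty$ would be $O(R^{-n})$. This is a contradiction.
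\end{proof}

The next lemma replaces a curve by a finite sequence of balls. Fix a dyadic number $r_0\le1/(8H(x_0,0))$.

\begin{Lemma}\label{L3.5}
For every admissible pair there are numbers $0=s_0\le s_1\le\ldots\le s_J\le S$ and dyadic numbers $r_1,\ldots,r_J$ such that, with $x_j=\gamma(s_j)$ and $\ell_j=\ell(s_j)$,
$$
|x_{j+1}-x_j|\le r_j/2,\qquad r_{j+1}\in\{r_j/2,2r_j\},\qquad|\gamma(S)-x_J|\le r_J/2,
$$
and
\begin{equation}
8r_jH(x_j,\ell_j)\le1,\qquad j\le c_1\bigl(\ell_j+\log_+(1/r_j)\bigr)+c_2.
\label{3.9}
\end{equation}
Here $c_1$ is an absolute constant, and $c_2$ depends only on $x_0$ and $r_0$.
\end{Lemma}

\begin{proof}
Put $\rho(s)=1/(8H(\gamma(s),\ell(s)))$. This function is bounded away from zero, and
\begin{equation}
\int_0^s\frac{d\xi}{\rho(\xi)}\le8\ell(s),\qquad8\rho(s)\le\br{\gamma(s)}\le\br{x_0}e^{\ell(s)}.
\label{3.10}
\end{equation}
Let $s_j$ and $r_j$ be known. If $s_j+r_j/2>S$, we stop. Otherwise put $I_j=[s_j+r_j/4,s_j+r_j/2]$. If $\rho\ge2r_j$ at some point of $I_j$, we take this point as $s_{j+1}$ and put $r_{j+1}=2r_j$. If not, we put $s_{j+1}=s_j$ and $r_{j+1}=r_j/2$. In both cases $r_{j+1}\le\rho(s_{j+1})$. The radii are bounded away from zero and each doubling increases $s_j$ by at least $r_j/4$, so the process terminates. Only the estimate for $j$ requires proof.

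Fix $j$, and consider the halving steps $i<j$ with $r_i=r$. Between two such steps there is a doubling of the radius $r/2$. Hence the corresponding points $s_i$ are at least $r/8$ apart, and the intervals $I_i$ overlap at most three times. On these intervals $\rho<2r$. Therefore the number of halving steps with $I_i\subset[0,s_j]$ is at most
$$
\sum_{r\ \rm dyadic}\frac{12}r\mes\{s\in[0,s_j]:\rho(s)<2r\}\le48\int_0^{s_j}\frac{ds}{\rho(s)}\le384\,\ell_j.
$$
For the other halving steps $i<j$, we have $s_j-s_i<r/2$. There are at most four of them for each $r$. Moreover, $r_j\le4r$. Indeed, if $r_j\ge r$, then the radius $r_j/2$ is doubled between the steps $i$ and $j$, whence $r_j/8\le s_j-s_i$. Also $r\le\br{x_0}e^{\ell_j}$ by \eqref{3.10}. So the number of these steps is at most $4\log_2(8\br{x_0}e^{\ell_j}/r_j)$. Finally, the number of doublings equals the number of halvings plus $\log_2(r_j/r_0)$, and $r_j\le\br{x_0}e^{\ell_j}$. This gives \eqref{3.9}.
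\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2.1}$]
Take $\delta$ and $\beta_0$ from Lemma \ref{L3.4}, and apply Lemma \ref{L3.5} to an admissible pair. Put
$$
\kappa=\delta/(1+N),\qquad\lambda=e^{\kappa/c_1},\qquad t_j=\beta\lambda^j\br{x_j}^{-\varepsilon},
$$
where $0<\beta\le1$. Below, constants $C''$ do not depend on $j$, $\beta$, or the pair. By \eqref{3.9},
\begin{equation}
\lambda^j\le C''\exp\bigl(\kappa\ell_j+\kappa\log_+(1/r_j)\bigr).
\label{3.11}
\end{equation}
We claim that, for small $\beta$, every ball $B\ni x_j$ of radius $r_j$ satisfies
\begin{equation}
\CC(B;V(\cdot,2t_j))\le\eta_0.
\label{3.12}
\end{equation}
The first inequality in \eqref{3.9} shows that $\CC(B;V(\cdot,t))\le\eta_0/2$ for $0<t<\tau(x_j,\ell_j)$. In particular, $\CC(B;0)\le\eta_0/2$. If $r_j<e^{-N\ell_j}$, then $\br{x_j}+t_j\le C''r_j^{-1/N}$ by \eqref{3.10} and \eqref{3.11}, and \eqref{3.2} gives
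$$
\CC(B;V(\cdot,2t_j))\le\eta_0/2+C''r_j^{p-1}.
$$
So there is $r_*>0$, independent of $j$, $\beta$, and the pair, such that \eqref{3.12} holds whenever $r_j<\min\{r_*,e^{-N\ell_j}\}$. For all other $j$, we have $\lambda^j\le C''e^{\delta\ell_j}$ by \eqref{3.11}. Then $2t_j<\tau(x_j,\ell_j)$ for small $\beta$, and \eqref{3.12} holds again. We fix such a $\beta$.

Next we show that, if $|x_J|>|x_j|+1$, then
\begin{equation}
t_j\le2^\varepsilon\max\bigl\{M(\tfrac98|x_j|+2;u),\ \lambda/(\lambda-1)\bigr\}.
\label{3.13}
\end{equation}
Suppose the contrary. As long as $i\ge j$ and $|x_i-x_j|\le1$, we have $t_i\ge2^{-\varepsilon}\lambda^{i-j}t_j$, and the ball $B_{r_i}^{x_i}$ lies in $\{|x|<\frac98|x_j|+2\}$. By \eqref{3.1} and \eqref{3.12}, $r_i<1/t_i\le\lambda^{j-i}(\lambda-1)/\lambda$. These numbers have sum at most $1$. Hence all the points $x_i$, $i\ge j$, stay within distance $1/2$ of $x_j$, which is a contradiction.

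By Lemma \ref{L3.4}, there is a sequence of admissible pairs with $|\gamma(S)|\to\infty$. Since $r_J\le\br{x_J}/8$, we have $|x_J|\to\infty$. Since $2^{-j}r_0\le r_j\le2^jr_0$ and $|x_j-x_0|\le2^jr_0$, we also have $J\to\infty$. Passing to a diagonal subsequence, we may assume that, for each $j$, the radius $r_j$ is eventually constant and the center $x_j$ converges. We keep the notation $x_j$, $r_j$, and $t_j$ for the limits.

By \eqref{3.12}, the limit balls satisfy \eqref{2.2}. By \eqref{3.13},
$$
\beta\lambda^j\br{x_j}^{-\varepsilon}\le C''\max\bigl\{1,M(\tfrac98|x_j|+3;u)\bigr\}.
$$
Hence $|x_j|\to\infty$. Since $r_j\le\br{x_j}/8$, we obtain the required chain by deleting finitely many balls and decreasing $\beta$.
\end{proof}

\section{Proof of Theorem \ref{T2.2}}\label{S4}

Put $F(x,t)=t^{p-1}\int_1^2V(x,st)\,ds$. This function is continuous and non-decreasing in $t\ge0$, and $V(x,t)t^{p-1}\le F(x,t)\le V(x,2t)t^{p-1}$. Let $\psi_J(x)$ be the largest of the numbers $t_j$ with $j\le J$ and $x\in Q_j$, and zero if there are none. Let $f_J$ be a large positive constant on $Q_J$ and zero elsewhere.

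The set ${\mathcal K}_J=\{w\in\Wo:0\le w\le\psi_J\}$ is non-empty, closed, and convex. The operator $w\mapsto-\diver A(x,Dw)+F(x,w)$ is monotone, continuous, and coercive on it. By \cite[Chapter III]{KS}, there is a function $u_J\in{\mathcal K}_J$ such that
\begin{equation}
\int\bigl(A(x,Du_J)D(w-u_J)+(F(x,u_J)-f_J)(w-u_J)\bigr)\,dx\ge0,\qquad w\in{\mathcal K}_J.
\label{4.1}
\end{equation}
Take $w=(u_J-s\varphi)_+$, where $0\le\varphi\in C_0^\infty(\Omega)$. Dividing by $s$ and letting $s\to+0$, we obtain
\begin{equation}
\diver A(x,Du_J)\ge F(x,u_J)-f_J\quad\mbox{in }\Omega.
\label{4.2}
\end{equation}

Let $\theta=8^{-n}/2$, and let $Q_j'$ be the ball concentric with $Q_j$ of radius $3r_j/4$. We prove by downward induction that
\begin{equation}
\mes\{x\in Q_j':u_J(x)\le t_j/(4\Lambda)\}\le\theta\mes Q_j,\qquad j=J,\ldots,0.
\label{4.3}
\end{equation}
Fix $j\le J$ and put $r=r_j$ and $a=t_j/2$. By \eqref{2.2}, there are a compact set $E\supset\overline Q_j\setminus\Omega$ and a compactly supported Lipschitz function $0\le\chi\le1$, equal to $1$ near $E$, such that
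$$
\int|D\chi|^p\,dx+\int_{Q_j\setminus E}V(x,t_j)\,dx\le2\eta_0r^{n-p}.
$$
Since $\eta_0$ is small, the Sobolev inequality gives $\mes\{\chi>1/2\}\le\frac12\theta\mes Q_j$. Let $\varphi$ be the product of $1-\chi$ and a standard cut-off function supported in $Q_j$ and equal to $1$ on $Q_j'$. For $b>0$, put
$$
\omega(t)=\bigl((t+b)^{1-p}-(a+b)^{1-p}\bigr)_+.
$$
For small $s>0$, the function $w=u_J+s\varphi^p\omega(u_J)$ does not exceed $\max\{u_J,a\}$ on $Q_j$, so it belongs to ${\mathcal K}_J$. We have $F(x,u_J)\omega(u_J)\le V(x,t_j)$. Hence \eqref{4.1} and Young's inequality give
\begin{equation}
\int_{\{u_J<a\}}\varphi^p|D\log(u_J+b)|^p\,dx+\int f_J\varphi^p\omega(u_J)\,dx\le Cr^{n-p},
\label{4.4}
\end{equation}
where $C$ depends only on $n$, $p$, $C_1$, and $C_2$.

For $j=J$, take $b=a$. If $f_J$ is large enough, \eqref{4.4} shows that the set $\{\varphi\ge1/2,\ u_J\le t_J/4\}$ has measure at most $\frac12\theta\mes Q_J$. This gives \eqref{4.3} for $j=J$.

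Suppose that \eqref{4.3} holds for $j+1$. The ball $B_{r/4}^{x_{j+1}}$ lies in $Q_j'\cap Q_{j+1}'$. Since $\mes Q_{j+1}\le2^n\mes Q_j$, we have $u_J\ge t_j/4$ on at least a half of this ball. Take $\Lambda>2$ and $b=t_j/(4\Lambda)$, and put
$$
\Phi=(1-\chi)\min\Bigl\{1,\frac1{\log(\Lambda/2)}\log_+\frac{u_J+b}{2b}\Bigr\}.
$$
Then $\Phi=0$ where $u_J\le b$, and $\Phi\ge1/2$ on a subset of $Q_j'$ of measure at least $\frac12\theta\mes Q_j$. By the Poincar\'e inequality and \eqref{4.4},
$$
\mes\{x\in Q_j':u_J\le b\}\le C(n,p)\,r^p\int_{Q_j'}|D\Phi|^p\,dx\le\Bigl(C(n,p)\eta_0+\frac C{\log^p(\Lambda/2)}\Bigr)r^n.
$$
This is at most $\theta\mes Q_j$, because $\eta_0$ is small in terms of $n$ and $p$, and $\Lambda$ can be taken large in terms of $n$, $p$, $C_1$, and $C_2$. Thus \eqref{4.3} is proved.

A ball $Q_j$ can meet $B_R$ only if $|x_j|\le2R$. Hence, on $B_R$, we have $u_J\le\max\{t_j:|x_j|\le2R\}$ for all $J$, and $f_J=0$ for large $J$. By \eqref{4.2} and the Caccioppoli inequality, the functions $u_J$ are bounded in $W_p^1(B_R)$ for each $R$. A subsequence converges to a function $u$, weakly in these spaces and almost everywhere. The distributions $\diver A(x,Du_J)$ are, for large $J$, non-negative and uniformly bounded measures on each compact subset of $\Omega$. By the theorem of Boccardo and Murat \cite[Theorem 2.1]{BM}, these facts and the monotonicity of $A$ imply that $Du_J\to Du$ almost everywhere along a subsequence.

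We can therefore pass to the limit in \eqref{4.2}. The boundary condition is preserved under weak convergence. So $u$ is a solution of \eqref{1.1} with the required upper bound. It is non-trivial by \eqref{4.3} with $j=0$. \qed

\section{Proof of Lemmas \ref{L3.1} and \ref{L3.3}}\label{S5}

Let $\varphi_B$ denote the mean of $\varphi$ over a ball $B$.

\begin{Lemma}\label{L5.1}
Let $B$ be a ball of radius $r$, and let $P\ge0$ be bounded on $B$. If $\varphi\in\Wo$ and $\varphi_B\ge1/4$, then
$$
r^{n-p}\CC(B;P)\le C(n,p)\int_B(|D\varphi|^p+P|\varphi|^p)\,dx.
$$
\end{Lemma}

\begin{proof}
By approximation, it suffices to consider $\varphi\in C_0^\infty(\Omega)$ with $\varphi_B\ge1/5$. The compact set $E=\{x\in\overline B:\varphi\le1/10\}$ contains $\overline B\setminus\Omega$, and $P\le10^pP|\varphi|^p$ on $B\setminus E$. The function $10(\varphi_B-\varphi)$ is at least $1$ on $E$. Extend it from $B$ by reflection and multiply by a cut-off function. The Poincar\'e inequality then gives $\capa E\le C\int_B|D\varphi|^p\,dx$.
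\end{proof}

\begin{proof}[Proof of Lemma $\ref{L3.1}$]
The absorption at the end of this proof is a discrete version of Wannebo's argument \cite{Wannebo}. Constants depend only on $n$, $p$, and $\eta$. Put $f=|D\varphi|^p+P\varphi^p$ and $\rho_i=2^{-i}$. Let ${\mathcal F}_i$ be the family of balls of radius $\rho_i$ with $\CC(B;P)>\eta$ and $\varphi_B\ge3/4$.

Let $x$ be a Lebesgue point with $\varphi(x)=1$. For every ball $B\ni x$ of radius $r$, we have $|1-\varphi_B|\le Cr{\mathcal M}|D\varphi|(x)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Hence
$$
h^p(x;P,\eta)\le C({\mathcal M}|D\varphi|(x))^p+\sum_i\rho_i^{-p}{\bf1}_{\bigcup{\mathcal F}_i}(x).
$$
The first term is handled by the maximal theorem. Choose a maximal disjoint subfamily of ${\mathcal F}_i$. It is finite, and its union $G_i$ satisfies $\mes\bigcup{\mathcal F}_i\le3^n\mes G_i$. It suffices to show that the finite sum
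$$
\Sigma=\sum_{|i|\le l}\rho_i^{-p}\mes G_i
$$
is at most $C\int f\,dx$, uniformly in $l$. For $|i|\le l$, put
$$
\chi_i=\Bigl(1-\frac{{\rm dist}(x,G_i)}{\rho_i}\Bigr)_+,\qquad\nu_i=\sum_{i<j\le l}\chi_j,\qquad y=\sum_{|j|\le l}\rho_j^{-1}{\bf1}_{\{\chi_j>0\}}.
$$
Then $|D\nu_i|\le y$. The sum defining $y$ is at most twice its largest term, so $\int y^p\,dx\le C\Sigma$.

Fix a positive integer $m$, and let $B$ be one of the balls forming $G_i$. Suppose first that $\nu_i\le m$ on at least a half of $B$. Then the function $\varphi\min\{1,(2-\nu_i/m)_+\}$ has mean at least $1/4$ over $B$. By Lemma \ref{L5.1},
$$
\rho_i^{-p}\mes B\le C\int_{B\cap\{\nu_i<2m\}}(f+m^{-p}y^p)\,dx.
$$
Since $\chi_j=1$ on $G_j$, a point belongs to $G_i\cap\{\nu_i<2m\}$ for at most $2m$ values of $i$. Suppose now that $\nu_i>m$ on a half of $B$. On this half $y\ge2^m/\rho_i$, whence
$$
\rho_i^{-p}\mes B\le2\int_{B\cap\{1/\rho_i\le2^{-m}y\}}\rho_i^{-p}\,dx.
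$$
Summing over all the balls and all $i$, we obtain
$$
\Sigma\le Cm\int f\,dx+C(m^{1-p}+2^{-mp})\int y^p\,dx\le Cm\int f\,dx+C(m^{1-p}+2^{-mp})\Sigma.
$$
As $p>1$, the last term is absorbed for large $m$.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{L3.3}$]
Consider a sequence of data $k$, $R$, $z$ that satisfy the hypotheses, with $k\to\infty$. We must show that $\CC(B_R;V(\cdot,m/2))\to0$. A dilation preserves $C_1$, $C_2$, and the quantity $\CC$, so we may assume that $R=1$. Let $P$ be the dilated potential $R^pV(Rx,m/2)$. We replace $z$ by $z/m$ and $v$ by $v/m$. Then $v^{kp}$ has mean $1$ over $B_1$. Since originally $z\le1$, we have $V(x,u)\ge P$ on $\{v>1/2\}$. Moreover, the integral of $|uDz|^p$ over $B_3\cap\{v>1/2\}$ tends to zero.

Put $Y=z|Du|$, so that $|Dv|\le Y+|uDz|$. Let $a\ge1/2$, and let $0\le\chi\le1$ be a cut-off function supported in $B_3$. We use the test function $z^{p-1}(v-a)_+\chi^p$. Since $(v-a)_+|Dz|/z\le|uDz|$, Young's inequality gives
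\begin{equation}
\int_{\{v>a\}}\chi^p\bigl(Y^p+|Dv|^p+P(v-a)^p\bigr)\,dx\le C\int(v-a)_+|D\chi|(\chi Y)^{p-1}\,dx+o(1).
\label{5.1}
\end{equation}
The integrals of $v^{kp}$ over $B_3$ are bounded, so $(v-1)_+\to0$ in $L_p(B_3)$. Applying Young's inequality once more, we obtain
\begin{equation}
\limsup\int_{B_2\cap\{v>1-s\}}(Y^p+|Dv|^p)\,dx\le Cs^p,\qquad0<s\le1/2.
\label{5.2}
\end{equation}
Passing to a subsequence, we may assume that $\max\{v,1/2\}$ converges to a function $y\le1$, weakly in $W_p^1(B_2)$ and strongly in $L_p(B_2)$.

The functions $v^k$ are bounded in $W_p^1(B_1)$, hence in $L_{np/(n-p)}(B_1)$, and $v^{kp}$ has mean $1$ over $B_1$. So the measure of $B_1\cap\{v^k\ge1/2\}$ is bounded away from zero. It follows that $y=1$ on a set of positive measure. By \eqref{5.2}, the functions $(y-1+s)_+/s$ are bounded in $W_p^1(B_2)$. As $s\to+0$, they converge to the characteristic function of $\{y=1\}$. This function therefore belongs to $W_p^1(B_2)$, and so it is constant. Thus $y=1$ in $B_2$.

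Now take $a=1/2$ in \eqref{5.1}, with $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$. Split the integral on the right into the parts where $v\le1-s$ and where $v>1-s$. The measure of the first set tends to zero, so the first part tends to zero by \eqref{5.2} and H\"older's inequality. For the second part, the same two facts give an upper limit of at most $Cs^{p-1}$. Since $s$ is arbitrary, the left-hand side of \eqref{5.1} tends to zero.

The mean of the function $\varphi=\chi(2v-1)_+\in\Wo$ over $B_1$ tends to $1$. By Lemma \ref{L5.1}, $\CC(B_1;P)\to0$.
\end{proof}

\end{document}
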